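\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Saturation of the $h/e$ Aharonov-Bohm Photovoltaic Oscillations in Strongly Driven Mesoscopic Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the mesoscopic photovoltaic (PV) current of a diffusive ring for arbitrary microwave amplitude, frequency, and temperature, to leading order in the inverse conductance. It has been proposed that dephasing by the microwaves suppresses the $h/e$ oscillations of this current exponentially. We find that it does not. In a monochromatic field the rms value of every Aharonov-Bohm harmonic approaches a nonzero limit at high power, and the limit is independent of the temperature of the contacts. For high frequencies we obtain the full power dependence, and show that the limit is at least 45\% of the largest amplitude reached at any power, for any ring dimensions and any fixed phase coherence length. With $N$ incommensurate frequencies the amplitude varies as the field to the power $(1-N)/2$. A true quenching of the oscillations therefore requires a further process, such as inelastic scattering that grows with the power.
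\end{abstract}

\maketitle

\section{Introduction}

A phase-coherent disordered conductor rectifies microwaves, producing a dc current whose sign and size depend on the arrangement of its impurities. Fal'ko and Khmel'nitskii \cite{falko} calculated this photovoltaic (PV) effect for a microjunction. They found that its rms value is proportional to the power in weak fields and grows logarithmically in strong fields. In a ring the PV signal also contains Aharonov-Bohm oscillations of flux period $h/e$ \cite{bartolo,angers}.

Bartolo, Giordano, Huang, and Bernstein \cite{bartolo} observed that the $h/e$ oscillations of Au rings disappear at high power, while the aperiodic fluctuations persist. They attributed this to dephasing by the microwave field, an effect known from weak localization \cite{aak}. No theory for a ring was available, and they proposed
\begin{equation}
\overline{V_{h/e}}\sim E_{ac}^2\,e^{-\pi r/L_{\rm eff}},\qquad
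L_{\rm eff}^{-2}=L_\phi^{-2}+L_{ac}^{-2}.
\label{eq:proposal}
\end{equation}
Here $r$ is the radius, $L_\phi$ the phase coherence length, and $L_{ac}=\hbar\omega/eE_{ac}$.

Later work has treated several neighboring problems. For a chaotic quantum dot, Vavilov, Ambegaokar, and Aleiner \cite{vaa} calculated the variance of the PV current at arbitrary power. It saturates when the field broadens the electron distribution, in agreement with experiment \cite{vdm}. Wang and Kravtsov \cite{wang} showed that conductance fluctuations of a strongly driven dot come from short time windows without dephasing, and that a second, incommensurate frequency weakens them. Circulating currents in rings driven by an ac flux have been studied in Refs.~\cite{ky,ykk}. Rectification in a two-terminal ring has been calculated to second order in the voltage, for a dot with a ballistic arm \cite{polianski}. For diffusive wires, current fluctuations are known at arbitrary dc bias \cite{lk,lbm}. None of these results gives the high-power behavior of the $h/e$ PV oscillations. In particular, the dot result cannot simply be carried over. It has no paths around a hole, and the total variance in an extended conductor does not saturate \cite{falko}.

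In this paper we derive the correlation function of the PV current of a diffusive ring to all orders in the field. We show that each Aharonov-Bohm harmonic saturates at a nonzero value, for every frequency, so that Eq.~\ref{eq:proposal} fails at high power. We then find the formula that replaces it at high frequency, together with a bound on how far the oscillations can fall from their maximum.

\section{Theory of the Photovoltaic Effect in a Ring Geometry}

\subsection{The Model}

The sample is a ring with two arms, joined by two leads to reservoirs at temperature $T$. The four wires are quasi-one-dimensional, with arbitrary lengths and cross sections. They have the same diffusion constant $D$ and density of states $\nu$. Integrals over position include the cross section, and we set $\hbar=k_B=1$.

The microwaves produce a voltage $V(t)=V_0\cos\omega t$ between the reservoirs. In a metal the potential inside the sample follows Kirchhoff's laws. It equals $V(t)u(x)$, where $\nabla^2u=0$, and $u=0$ and $u=1$ at the two reservoirs. The function $u$ has a constant, nonzero slope on each wire. The strength of the field is measured by
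\begin{equation}
\xi=eV_0/\omega .
\end{equation}

Apart from this screening the electrons do not interact. We allow a phase-breaking rate $\gamma=D/L_\phi^2\ge0$ which does not relax the energy and does not depend on the power. We use the diffusion approximation and keep the leading order in $1/g$, where $g$ is the conductance in units of $e^2/h$. All of our results refer to this model.

With $\varphi=2\pi\Phi/\Phi_0$ the reduced flux, we expand the short-circuit dc current as $J(\varphi)=\sum_mJ_me^{im\varphi}$. The variance of $J_m$ over impurity configurations is denoted by $\overline{J_m}^{\,2}$. For a sample of resistance $R$, the rms $h/e$ voltage is $\overline{V_{h/e}}=\sqrt2R\,\overline{J_1}$.

\subsection{The Electron Distribution and the Diffusion Propagator}

Two functions describe the action of the field. Both involve
\begin{equation}
\alpha_X(t)=X\cos\omega t .
\end{equation}
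The phase $e\int V\,dt$ acquired between the times $t-\eta/2$ and $t+\eta/2$ is $\alpha_X(t)$, with $X=2\xi\sin(\omega\eta/2)$.

The first function is the distribution $F=1-2f$. In the time representation \cite{ykk,shytov},
\begin{equation}
F(x;t+\eta/2,t-\eta/2)=F_0(\eta)\psi_X(x,t),\qquad F_0(\eta)=\frac{-iT}{\sinh\pi T\eta}.
\end{equation}
Here $\psi_X$ is the periodic solution of the kinetic equation
\begin{equation}
\left[\partial_t+i\dot\alpha_Xu-D\nabla^2\right]\psi_X=0,\qquad
\psi_X|_{u=0}=1,\quad\psi_X|_{u=1}=e^{-i\alpha_X}.
\label{eq:kinetic}
\end{equation}

The second is the diffusion propagator for two electron amplitudes that follow the same path with a time delay $\tau$ and a flux difference $\varphi$. With $Y=2\xi\sin(\omega\tau/2)$, it obeys
\begin{equation}
\left[\partial_t+i\dot\alpha_Yu-D(\nabla-i\varphi a)^2+\gamma\right]P_Y(x,t;y,t')=\delta(x-y)\delta(t-t')
\label{eq:diffuson}
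\end{equation}
and vanishes at the reservoirs. The field $a(x)$ circulates around the ring, is divergence free, and satisfies $\oint a=1$. The usual conditions of continuity and current conservation hold at the junctions.

\subsection{The Correlation Function of the Photovoltaic Current}

The covariance of $J(\varphi_1)$ and $J(\varphi_2)$ has a diffuson part, which depends on $\varphi=\varphi_1-\varphi_2$, and a cooperon part, which depends on $\varphi_1+\varphi_2$. For $m\ne0$ the latter does not contribute to the variance of $J_m$. Thus $\overline{J_m}^{\,2}$ is the $m$th Fourier coefficient of the diffuson part, which we find to be $C_1(\varphi)+C_2(\varphi)$. The first term is
\begin{align}
C_1={}&c_se^2D^2\int_{-\infty}^{\infty}d\eta\,|F_0(\eta)|^2\int_{|\eta|/2}^\infty ds\int dx\,dy\,[\nabla u(x)]^2\nonumber\\
&\times\Big\langle\nabla\psi_X(y,t+\tfrac\tau2)\,\nabla\psi_X^*(y,t-\tfrac\tau2)\,
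P_Y(x,t+s;y,t+\tfrac\eta2)\,P_Y^*(x,t+s;y,t-\tfrac\eta2)\Big\rangle_{t,\tau}.
\label{eq:C1}
\end{align}
The brackets denote averages over one period of $t$ and of $\tau$. The spin factor $c_s$ is 4 without spin-orbit scattering and 1 when that scattering is strong. The second term is
\begin{equation}
C_2=\frac{c_se^2}{2t_m^2}\,{\rm Re}\Tr\left[{\cal P}{\cal V}_1{\cal P}{\cal V}_2-{\cal P}{\cal V}_{12}\right],
\label{eq:C2}
\end{equation}
where $t_m\to\infty$ is the measurement time. The operator $\cal P$ is the propagator of Eq.~\ref{eq:diffuson}, acting on functions $w(x;t+\tau/2,t-\tau/2)$. With products understood as convolutions in time, the vertices are
\begin{equation}
{\cal V}_1w=-2D\nabla\cdot(\nabla u\,Fw),\quad
{\cal V}_2w=-2D\nabla\cdot(\nabla u\,wF),\quad
{\cal V}_{12}w=-2D(\nabla u)^2FwF .
\label{eq:vertices}
\end{equation}
The divergences here include the flux, as in Eq.~\ref{eq:diffuson}.

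To derive these expressions we use the Keldysh sigma model \cite{kamenev} for two copies of the sample with the same impurities, as in Ref.~\cite{campagnano}. For spinless electrons the weight is $e^{-S}$, with
\begin{equation}
S=\frac{\pi\nu}{4}\int dx\,\Tr\left[D(\nabla Q)^2+4i\hat EQ\right],\qquad
\hat E=i\partial_t-eV(t)u,\qquad Q^2=1 .
\end{equation}
In the reservoirs $Q=\sigma_z+2F\sigma_+$. The current of copy $j$ is generated by rotating $Q$ in the reservoir at $u=1$ by $e^{z_j\sigma_x}$, which gives $\ln Z_j=-2z_jt_mJ(\varphi_j)/e+O(z_j^2)$. The $\sigma_+$ part of the rotation leaves $Q$ triangular, and hence $Z_j=1$, so only the $\sigma_-$ part need be kept. The covariance follows from the $z_1z_2$ term in the logarithm of the disorder average of $Z_1Z_2$.

We spread the source over the sample with the weight $u$, following the idea of Ref.~\cite{ksl}. Let $Q={\cal T}Q'{\cal T}^{-1}$ with ${\cal T}=(1+zu\sigma_-)(1-F\sigma_+)$ and $z={\rm diag}(z_1,z_2)$. Then $Q'=\sigma_z$ in both reservoirs, and $\hat E$ acquires only a $\sigma_+$ component. The gradient becomes $\nabla+[A,\cdot\,]$, where $A={\cal T}^{-1}\nabla{\cal T}$ has the components
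\begin{equation}
A_z=z\nabla u\,F,\qquad A_-=z\nabla u,\qquad A_+=-\nabla F+O(z).
\end{equation}
The conditions for $Q'=\sigma_z$ to be a saddle point are $\nabla^2u=0$ and Eq.~\ref{eq:kinetic}, the latter with a correction of order $z$. The saddle-point action, $2\pi\nu Dz\int\nabla u\cdot\Tr\nabla F$, confirms the normalization of $z$.

We now put $Q'=\sigma_z+\hat w-\sigma_z\hat w^2/2$, with $\hat w=w\sigma_++w^\dagger\sigma_-$. The quadratic action is
\begin{align}
S_2=\frac{\pi\nu}{2}\int dx\,\Tr\Big[&D\big(\nabla w+\{A_z,w\}\big)\big(\nabla w^\dagger-\{A_z,w^\dagger\}\big)-iw^\dagger[\hat E,w]\nonumber\\
&+D\big(A_+w^\dagger A_+w^\dagger+A_-wA_-w\big)+D\big(A_+A_-ww^\dagger+A_-A_+w^\dagger w\big)\Big].
\label{eq:S2}
\end{align}
Only the blocks $w_{12}$ and $w_{21}$ connect the copies. Once the flux difference and $\gamma$ are included, their propagator is $(2/\pi\nu){\cal P}$. The corrections of order $z$ to $F$ and $A_+$ do not affect the $z_1z_2$ term.

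That term has two parts. First, the vertex $\pi\nu D\Tr(A_+w_{12}^\dagger A_+w_{21}^\dagger)$ can be contracted with $\pi\nu D\Tr(A_-w_{12}A_-w_{21})$. This gives $4D^2z_1z_2$ times two propagators, which run from $\nabla F\,\nabla F$ at $y$ to $(\nabla u)^2$ at $x$. They end at the same pair of times, and each conserves its delay $\tau$. Both factors $F$ therefore have the same $|\eta|$. Dividing by $4z_1z_2t_m^2/e^2$ gives Eq.~\ref{eq:C1}.

Second, the remaining terms of Eq.~\ref{eq:S2} change the inverse propagator of $w_{12}$. After an integration by parts with $\nabla^2u=0$, the change is $z_1{\cal V}_1+z_2{\cal V}_2+z_1z_2{\cal V}_{12}$. Expanding the determinant, and adding the complex conjugate from $w_{21}$, gives Eq.~\ref{eq:C2}.

As a check, consider a wire under dc bias. The terms in $A_z$ can then be gauged away, and we recover the diffuson part of the known current correlator \cite{lk,lbm}. For $T=\gamma=0$ and small bias, the two terms give a conductance variance $(4+2)\sum_{n\ge1}(\pi n)^{-4}=1/15$ in units of $(e^2/h)^2$, which is the universal value without cooperons.

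\section{The Aharonov-Bohm Oscillations in the High-Power Limit}

\subsection{Saturation of the Oscillations}

Our main result is the following. For any ring, any $\omega>0$, any fixed $T$ and $\gamma$, and any $m\neq0$, the variance $\overline{J_m}^{\,2}$ converges as $\xi\to\infty$ to
\begin{equation}
\overline{J_m}^{\,2}(\infty)=\frac{c_se^2D^2\omega}{2\pi^3}\int_{-\infty}^\infty\frac{dX}{X^2}\int_{-\infty}^\infty dY\int_0^\infty ds\int dx\,dy\,[\nabla u(x)]^2
\Big\langle|\nabla\psi_X(y,t)|^2\big[|P_Y(x,t+s;y,t)|^2\big]_m\Big\rangle_t ,
\label{eq:plateau}
\end{equation}
where $[\cdots]_m$ is the $m$th Fourier coefficient in $\varphi$. This limit is finite and strictly positive. It depends on $T$ only through the value of $\gamma$.

The physical reason is a cancellation similar to the one found in dots \cite{vaa}. The field spreads the electrons over an energy range $eV_0$, and the variance grows in proportion to this range. The field also dephases, but not for pairs of amplitudes whose delay is within about $1/eV_0$ of a multiple of the period. Such pairs make up a fraction $\omega/eV_0$ of the total. To establish Eq.~\ref{eq:plateau} we must show that, for paths that encircle the ring, all other contributions vanish.

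In the rest of this section we use units in which $D$ and the sample size are unity. The symbols $C$ and $c$ denote positive constants that may depend on $\omega$ and the geometry, but not on $\xi$, $X$, $Y$, or $T$. The norm $\|\cdot\|$ is the $L^2$ norm over the sample, or the corresponding operator norm. We omit $\gamma$ from the bounds, since it only multiplies a propagator of duration $s$ by $e^{-\gamma s}$.

\subsection{Bounds on the Distribution and the Propagator}

The solution of Eq.~\ref{eq:kinetic} is an average of phase factors over diffusive paths, so $|\psi_X|\le1$. Its gradient satisfies
\begin{equation}
\big\langle\|\nabla\psi_X\|^2\big\rangle_t\le C\min\big(X^2,|X|^{1/3}\big).
\label{eq:psibound}
\end{equation}
To see this, write $\psi_X=\psi_0+\chi$, where $\psi_0$ is periodic and has the correct boundary values. Multiplying Eq.~\ref{eq:kinetic} by $\chi^*$, integrating, and averaging the real part over time gives
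\begin{equation}
\big\langle\|\nabla\chi\|^2\big\rangle_t=-{\rm Re}\Big\langle\int dx\,\big[\nabla\chi^*\nabla\psi_0+\chi^*(\partial_t+i\dot\alpha_Xu)\psi_0\big]\Big\rangle_t .
\end{equation}
For $\psi_0=e^{-i\alpha_Xu}$ the last term vanishes, and the bound $CX^2$ follows. For large $X$ we instead let $\psi_0$ fall linearly from its boundary values to zero in layers of width $\delta$ next to the reservoirs. In these layers $|(\partial_t+i\dot\alpha_Xu)\psi_0|\le C|X|\delta$ and $|\chi|\le C\delta^{1/2}\|\nabla\chi\|$. The rms value of $\|\nabla\psi_X\|$ is then at most $C(\delta^{-1/2}+|X|\delta^{5/2})$. The choice $\delta\sim|X|^{-1/3}$ completes Eq.~\ref{eq:psibound}.

Next, let $U(s)$ be the evolution operator with kernel $P_Y(x,t+s;y,t)$. For real flux and any $t$,
\begin{equation}
\|U(s)\|\le C\exp\big[-cs(1+|Y|^{2/5})\big].
\label{eq:decay}
\end{equation}
For bounded $Y$ this follows from escape to the reservoirs. For large $Y$ we compare the evolution with and without diffusion, a method used for mixing in fluids \cite{mixing}. In this argument $\nabla$ includes the flux.

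Any time interval of length $\delta_*\le1$ contains a subinterval of length $c\delta_*$ on which $B\le|\dot\alpha_Y|\le2B$, with $B\ge c|Y|\delta_*$. We take $\delta_*=C|Y|^{-2/5}$, so that this subinterval contains one of length $\delta=B^{-2/3}$. Let $w(t)$ be a solution with unit norm at the start of this last interval, and put $\epsilon^2=\int\|\nabla w\|^2dt$ over the interval. The squared norm then decreases by $2\epsilon^2$.

There are times $t_1$ in the first third and $t_2$ in the last third of the interval at which $\|\nabla w\|^2\le3\epsilon^2/\delta$. Define
\begin{equation}
\tilde w(t)=e^{-i[\alpha_Y(t)-\alpha_Y(t_1)]u}\,w(t_1),\qquad M(t)=\int dx\,\tilde w^*w .
\end{equation}
Then $\dot M=-\int dx\,\nabla\tilde w^*\nabla w$. Since $B\delta=\delta^{-1/2}$, we have $\|\nabla\tilde w\|\le C\delta^{-1/2}$, and so $|M(t_2)-M(t_1)|\le C\epsilon$. Also $M(t_1)\ge1-2\epsilon^2$.

On the other hand, $M(t_2)=\int dx\,e^{i\Delta u}\rho$, where $\rho=w^*(t_1)w(t_2)$ and $|\Delta|\ge\delta^{-1/2}/3$. The function $\rho$ is continuous and vanishes at the reservoirs. Because $\nabla u\neq0$, we can integrate by parts on each wire, which gives $|M(t_2)|\le C|\Delta|^{-1}\int dx\,|\nabla\rho|\le C\epsilon$. Hence $1-2\epsilon^2\le C\epsilon$, and $\epsilon$ is bounded below. The norm thus falls by a fixed factor in every interval $\delta_*$, which is Eq.~\ref{eq:decay}.

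Finally, we need the fact that a short path is unlikely to encircle the ring. As in the standard treatment of heat kernels \cite{davies}, we give $\varphi$ an imaginary part $\kappa$, with $|{\rm Re}\,\varphi|\le\pi$. Equation~\ref{eq:diffuson} gives $d\|w\|^2/dt\le C\kappa^2\|w\|^2$, so $\|U(s)\|\le e^{C\kappa^2s}$. Over a time
\[
s_0=\min\big[s,\;c/(1+|Y|+\kappa^2)\big],
\]
the terms containing $Y$ and $\varphi$ generate a convergent Dyson series, since each insertion costs at most $C(|\varphi|s_0^{1/2}+|\varphi|^2s_0+|Y|s_0)$. During this time $U$ obeys the bounds of the free one-dimensional heat kernel. Splitting off this initial interval, we obtain
\begin{equation}
\sup_y\|P_Y(\cdot\,,t+s;y,t)\|\le Cs_0^{-1/4}{\cal E}(s),\qquad
\|U(s)\nabla\|_{\rm HS}\le Cs_0^{-3/4}{\cal E}(s).
\label{eq:smooth}
\end{equation}
Here HS denotes the Hilbert-Schmidt norm. The factor ${\cal E}(s)$ is $e^{C\kappa^2s}$ in general, and is the right side of Eq.~\ref{eq:decay} when $\kappa=0$.

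Each product of propagators in $C_1$ and $C_2$ continues to an entire, periodic function of $\varphi$. Let $s$ be the longest duration in the product and $Y$ the parameter of that propagator. Shifting the contour to $|\kappa|=c/s$ bounds a harmonic with $m\ne0$ by $e^{-|\kappa|+2C\kappa^2s}\le e^{-c/s}$, apart from the prefactors in Eq.~\ref{eq:smooth}. The real contour gives Eq.~\ref{eq:decay} instead. The geometric mean of the two bounds contains the factor
\begin{equation}
e^{-c/s-cs(1+|Y|^{2/5})}\le e^{-c|Y|^{1/5}}\,e^{-c(s+1/s)/2},
\label{eq:winding}
\end{equation}
which absorbs any power of $Y$, $s$, or $1/s$.

\subsection{Evaluation of the Limit}

We first show that $C_2$ drops out. In Eq.~\ref{eq:C2} each factor $F$ shifts one of the two time arguments backward. The trace closes only if both shifts equal the total duration of the loop. The first term therefore has the form
\[
\int_0^\infty ds_1\,ds_2\,|F_0(s_1+s_2)|^2\,\big\langle{\rm tr}\,[U(s_1)\nabla\cdot b_1\,U(s_2)\nabla\cdot b_2]\big\rangle_{t,\tau}.
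\]
The functions $b_j$ are proportional to $\psi\nabla u$ or its conjugate, and are bounded. The two propagators have different delays, but each delay runs over a full period in the average.

The spatial trace is at most $C\|U(s_1)\nabla\|_{\rm HS}\|U(s_2)\nabla\|_{\rm HS}$. Since $|Y|\le2\xi$, the shorter propagator contributes an integrable singularity and a factor of at most $C\xi^{3/4}$. The longer one contributes Eq.~\ref{eq:winding}, whose average over $\tau$ is $O(1/\xi)$. The term with ${\cal V}_{12}$ has a single propagator and is $O(1/\xi)$. Thus $[C_2]_m=O(\xi^{-1/4})$.

In $C_1$ we bound the $x$ integral by the Schwarz inequality and Eqs.~\ref{eq:smooth} and \ref{eq:winding}. We bound the $y$ integral and the $t$ average by Eq.~\ref{eq:psibound}. At fixed $\eta$ and $\tau$, the harmonic of the expression multiplying $|F_0|^2$ is then at most
\begin{equation}
C\min\big(X^2,|X|^{1/3}\big)\,e^{-c|Y|^{1/5}} .
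\label{eq:dominate}
\end{equation}
Now substitute $\eta=X'/eV_0$ and $\tau=Y'/eV_0$, so that
\begin{equation}
\int d\eta\,|F_0|^2=\frac{eV_0}{\pi^2}\int\frac{dX'}{X'^2}\left(\frac{\pi T\eta}{\sinh\pi T\eta}\right)^2,\qquad
\langle\cdots\rangle_\tau=\frac{\omega}{2\pi eV_0}\int_{-\pi\xi}^{\pi\xi}dY'\cdots .
\label{eq:cancel}
\end{equation}
The factors of $V_0$ cancel. Because $|X|\le|X'|$ and $|Y|\ge2|Y'|/\pi$, Eq.~\ref{eq:dominate} supplies an integrable bound that is independent of $\xi$. We may therefore take the limit under the integrals. In the limit $X\to X'$, $Y\to Y'$, the shifts $\eta$ and $\tau$ vanish, and the thermal factor tends to one. This gives Eq.~\ref{eq:plateau} and shows that it is finite.

It remains to show that the limit is not zero. Let $p_n(W)\ge0$ be the classical probability density, including the factor $e^{-\gamma s}$, for diffusion from $y$ to $x$ in the time $s$ with winding number $n$ and with
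\[
W=-\omega\int\sin(\omega t')\,u\big(x(t')\big)\,dt' .
\]
Up to a gauge factor, $P_Y=\sum_ne^{in\varphi}\int dW\,p_n(W)e^{-iYW}$. By Parseval's identity,
\begin{equation}
\int dY\,\big[|P_Y|^2\big]_m=2\pi\sum_n\int dW\,p_{n+m}(W)\,p_n(W).
\label{eq:overlap}
\end{equation}
Each $p_n$ is continuous, since its Fourier transform decays rapidly by Eqs.~\ref{eq:decay} and \ref{eq:smooth}. All the $p_n$ have the same support. Indeed, inserting a sufficiently fast turn around the ring changes $W$ arbitrarily little, and every tube around a continuous path inside the sample has positive probability. The sets where $p_n>0$ and $p_{n+m}>0$ are therefore open and dense in the same support, and must overlap. Hence Eq.~\ref{eq:overlap} is strictly positive. The weight $|\nabla\psi_X|^2$ is nonnegative and not identically zero, so $\overline{J_m}(\infty)>0$.

\subsection{The Effect of Several Frequencies}

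Let $V(t)=V_0\sum_{j=1}^Nv_j\cos\omega_jt$, with fixed nonzero $v_j$ and rationally independent $\omega_j$. We then find
\begin{equation}
\overline{J_m}\simeq{\rm const}\times V_0^{(1-N)/2},\qquad V_0\to\infty,
\label{eq:tones}
\end{equation}
with a positive constant.

The derivation needs only small changes. Now $\alpha_Y=\sum_jY_j\cos\omega_jt$, with $Y_j=(2eV_0v_j/\omega_j)\sin(\omega_j\tau/2)$, and likewise for $X$. The time averages become uniform averages over $N$ phases each. Equation~\ref{eq:psibound} is unchanged. The function $\dot\alpha_Y$ solves a fixed linear differential equation of order $2N$. On short intervals the rescaled solution space tends to the polynomials of degree $2N-1$, on which all norms are equivalent. On an interval of length $\delta_*$ this gives
\[
\max|\dot\alpha_Y|\ge c|Y|\delta_*^{2N-1},\qquad\max|\ddot\alpha_Y|\le C\delta_*^{-1}\max|\dot\alpha_Y| .
\]
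Equation~\ref{eq:decay} follows as before, with $2/(4N+1)$ in place of $2/5$.

In Eq.~\ref{eq:cancel} the $\eta$ integral still gives one factor of $V_0$, while the $\tau$ average now gives $V_0^{-N}\int d^NY$. The term $[C_2]_m$ is $O(V_0^{3/4-N})$ and is again negligible. Positivity follows from Eq.~\ref{eq:overlap} with an $N$-component $W$.

\section{Power Dependence in the High-Frequency Limit}

\subsection{The Amplitude at Arbitrary Power}

Explicit results are possible when $\omega$ is large compared with $\gamma$ and the diffusion rates of the sample. We take this limit first, at fixed $\xi$ and $T/\omega$.

The substitution $\psi_X=e^{-i\alpha_Xu}h$, and the corresponding one for $P_Y$, removes the potential $i\dot\alpha u$ and replaces $\nabla$ by $\nabla-i\alpha\nabla u$. The gauge factors cancel in Eq.~\ref{eq:C1}. The coefficients of the new equations are bounded independently of $\omega$. The argument leading to Eq.~\ref{eq:smooth} then shows that $[C_2]_m$ stays finite, whereas $C_1$ is dominated by $\eta\sim1/\omega$ and grows as $\omega$.

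We may now average the equations over a period. Let
\[
k^2=X^2/2=\xi^2(1-\cos\omega\eta),\qquad q^2=Y^2/2=\xi^2(1-\cos\omega\tau).
\]
The kinetic equation becomes $d^2h/du^2=k^2h$, with the same solution as in a single wire \cite{shytov},
\begin{equation}
h=\frac{\cosh[k(u-1/2)]}{\cosh(k/2)} .
\end{equation}
The propagator becomes that of static diffusion with the decay rate $\gamma+Dq^2(\nabla u)^2$. We call it $\bar P_q(x,y;s)$, and define
\begin{equation}
{\cal R}_m(y;q)=\int_0^\infty ds\int dx\,[\nabla u(x)]^2\big[|\bar P_q(x,y;s)|^2\big]_m .
\end{equation}
This is a sum over pairs of paths with positive weights. It is therefore positive and decreasing in $q$, and for $m\neq0$ it decays exponentially.

With $h'=dh/du$, the two gradients in Eq.~\ref{eq:C1} average to $(\nabla u)^2(h'^2+k^2h^2\cos\omega\tau)$. Thus
\begin{equation}
\overline{J_m}^{\,2}=c_se^2D^2\int d\eta\,|F_0|^2\int dy\,(\nabla u)^2\Big\langle\big(h'^2+k^2h^2\cos\omega\tau\big){\cal R}_m(y;q)\Big\rangle_\tau .
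\label{eq:hf}
\end{equation}
For $\xi\ll1$ this gives $\overline{J_m}\propto\xi^2$, in agreement with the low-power part of Eq.~\ref{eq:proposal}.

To examine higher powers, put $K=\sqrt2\,\xi$ and $d\mu_K(k)=(1-k^2/K^2)^{-1/2}dk$. Using $\sum_n(\theta+n\pi)^{-2}=\sin^{-2}\theta$, we have for any function $f$
\begin{equation}
\int\frac{d\eta}{(\pi\eta)^2}f(k)=\frac{\omega K}{\pi^2}\int_0^Kd\mu_K(k)\frac{f(k)}{k^2},\qquad
\langle f(q)\rangle_\tau=\frac{2}{\pi K}\int_0^Kd\mu_K(q)f(q).
\label{eq:measures}
\end{equation}
As $K\to\infty$, Eq.~\ref{eq:hf} tends to
\begin{equation}
\overline{J_m}^{\,2}(\infty)=\frac{2c_se^2D^2\omega}{\pi^3}\int dy\,(\nabla u)^2\lambda(u)\int_0^\infty dq\,{\cal R}_m(y;q),
\label{eq:hfplateau}
\end{equation}
where
\begin{equation}
\lambda(u)=\int_0^\infty dk\left(\frac{h'^2}{k^2}+h^2\right)
=\int_0^\infty dk\,\frac{\cosh[k(1-2u)]}{\cosh^2(k/2)}=\frac{2\pi(1-2u)}{\sin2\pi u}.
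\end{equation}
The poles of $\lambda$ at the reservoirs are harmless, since ${\cal R}_m$ vanishes there.

A nonzero limit could still look like quenching if it followed a much higher maximum. This does not happen. At every power and temperature, with $L_\phi$ held fixed,
\begin{equation}
\overline{J_m}(\xi,T)\le\frac{\pi}{\sqrt2}\,\overline{J_m}(\infty).
\label{eq:bound}
\end{equation}
To obtain this we use $|F_0|^2\le(\pi\eta)^{-2}$, $\cos\omega\tau\le1$, and $h'^2\le k^2h^2$ in Eq.~\ref{eq:hf}. The density of $\mu_K$ increases on $[0,K]$ and has mean value $\pi/2$. Chebyshev's inequality therefore gives $\int_0^Kf\,d\mu_K\le(\pi/2)\int_0^\infty f\,dk$ for any positive decreasing $f$. Both $h^2$ and ${\cal R}_m$ are of this kind. The $k$ integral in Eq.~\ref{eq:measures} is then at most $\pi\lambda(u)$, and the $q$ integral is at most $(\pi/2)\int_0^\infty{\cal R}_m\,dq$. Their product gives Eq.~\ref{eq:bound}. The same bounds justify taking the limit inside the $y$ integral in Eq.~\ref{eq:hfplateau}.

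The high-power amplitude is thus at least $\sqrt2/\pi\approx0.45$ times the maximum, whatever the dimensions of the ring and the value of $L_\phi$.

\subsection{The Effect of Partial Phase Coherence}

We now compare directly with Eq.~\ref{eq:proposal}. Consider a symmetric ring of radius $r$ with leads of length $b$, all wires having the same cross section, which we take as unity. The slope of $u$ in the arms is $1/L_a$, where $L_a=4b+\pi r$. On the ring $u$ runs from $u_1=2b/L_a$ to $1-u_1$. The field in the arms is $E_{ac}=V_0/L_a$, so $L_{ac}=L_a/\xi$.

Suppose that $L_\phi\ll r,b$. To relative order $L_\phi/r$, the points $x$ and $y$ then lie on the ring, and the two propagators join into one that winds once from $y$ back to $y$ in the time $2s$. Each junction transmits with amplitude $2/3$ \cite{texier}. Hence
\begin{equation}
{\cal R}_1=\frac{1}{2L_a^2}\left(\frac23\right)^2\frac{L_q}{2D}\,e^{-2\pi r/L_q},\qquad
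L_q^{-2}=L_\phi^{-2}+q^2/L_a^2 .
\label{eq:R1}
\end{equation}
If $q^2$ were replaced by its mean value $\xi^2$, $L_q$ would become $L_{\rm eff}$, and we would recover the exponential in Eq.~\ref{eq:proposal}. Equation~\ref{eq:hf}, however, requires the average of the exponential itself.

This average is dominated by $qL_\phi\ll L_a$ at all powers, so we may expand $2\pi r/L_q\simeq2\pi r/L_\phi+\zeta(1-\cos\omega\tau)$, where
\begin{equation}
\zeta=\pi rL_\phi/L_{ac}^2 .
\end{equation}
The average over $\tau$ then gives modified Bessel functions:
\begin{equation}
\overline{J_1}^{\,2}=\frac{2c_se^2DL_\phi}{9L_a^3}\,e^{-2\pi r/L_\phi}\int d\eta\,|F_0|^2\int_{u_1}^{1-u_1}du\;
e^{-\zeta}\left[h'^2I_0(\zeta)+k^2h^2I_1(\zeta)\right].
\label{eq:bessel}
\end{equation}
This formula replaces Eq.~\ref{eq:proposal}. For large $\zeta$ the functions $e^{-\zeta}I_{0,1}(\zeta)$ decrease only as $(2\pi\zeta)^{-1/2}\propto1/E_{ac}$, while the $\eta$ integral grows as $E_{ac}$. The limit is
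\begin{equation}
\overline{J_1}^{\,2}(\infty)=\frac{2c_s}{9\pi^3}\,\frac{e^2\omega D}{L_a^2}\left(\frac{L_\phi}{r}\right)^{1/2}e^{-2\pi r/L_\phi}\int_{u_1}^{1-u_1}\lambda(u)\,du .
\label{eq:explicit}
\end{equation}
The amplitude retains the factor $e^{-\pi r/L_\phi}$, but $L_{ac}$ has disappeared.

\subsection{The Aperiodic Fluctuations}

Equation~\ref{eq:hf} can also be applied to $m=0$, at fields that suppress the cooperon. This application is an estimate only. Equation~\ref{eq:winding} no longer controls loops of duration $1/\omega$, and we neglect their contribution to $C_2$ on the basis of power counting.

A field difference $\Delta H$ in the wires adds $D/L_H^2$ to $\gamma$, with $L_H\propto1/\Delta H$. Consider a lead of unit cross section in which $u$ has slope $1/L_c$. At a distance $y$ from the reservoir,
\[
\lambda\simeq\frac{L_c}{y},\qquad{\cal R}_0\simeq\frac{1-e^{-2py}}{4DpL_c^2},\qquad p^2=\frac{q^2}{L_c^2}+\frac1{L_H^2}+\frac1{L_\phi^2}.
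\]
The $y$ integral in Eq.~\ref{eq:hfplateau} gives $\ln(pL_c)/p$, and the $q$ integral must now be cut off at $q\sim\xi$. For two equal leads and $1\ll L_c/L_H\ll\xi$, the leading logarithms of the correlation function are
\begin{equation}
\frac{c_se^2\omega D}{2\pi^3L_c^2}\left[\ln^2\xi-\ln^2(L_c/L_H)\right].
\end{equation}
At $\Delta H=0$ the second logarithm is absent, and we recover the $\ln\xi$ growth of the rms current \cite{falko}. The half width gives a correlation field $H_c\propto\xi^{1/\sqrt2}$, to logarithmic accuracy. For comparison, Ref.~\cite{bartolo} reports that $H_c$ rose by nearly a factor of 7 when the field rose by a factor of 30, an exponent of about 0.6.

\section{Discussion}

We have obtained the PV correlation function of a diffusive ring at arbitrary power, and have shown that a monochromatic field does not quench the Aharonov-Bohm oscillations. They saturate at every frequency. At high frequency their limiting amplitude is at least 45\% of their maximum. According to the estimate above, the ratio of the $h/e$ and aperiodic amplitudes in that regime falls only as $1/\ln\xi$.

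For the larger ring of Ref.~\cite{bartolo} we take $r=0.27~\mu$m, $b=0.5~\mu$m, $D=100$~cm$^2$/s, $\omega/2\pi=8.4$~GHz, $R=30~\Omega$, $c_s=1$, and $L_\phi=\pi r$. Equation~\ref{eq:explicit} then gives $\overline{V_{h/e}}\approx2$~nV. This is only an order of magnitude, since $L_\phi$ is not small compared with $r$. It is comparable to the smallest signals resolved in that experiment.

A real fall of the oscillations to zero lies outside our model, and we have not calculated it. The natural cause is inelastic scattering that increases as the electrons are heated, a possibility the authors of Ref.~\cite{bartolo} could not exclude. Under dc bias, electron-electron dephasing is unimportant until $eV$ reaches $g$ times the Thouless energy \cite{lbm}. This suggests that a good metal at low temperature has a wide range of powers in which the saturation can be seen.

Equation~\ref{eq:tones} offers a way to separate the two effects. Dividing the power between two incommensurate frequencies should change the heating little. It changes the coherent result from a constant amplitude to one that falls as $E_{ac}^{-1/2}$.

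\end{document}
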